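\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Average distortion in $L_1$:\\ A proof without stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Mendel and Naor proved that any $n$ points of $L_1$ can be mapped
linearly into $L_2$ so that no distance shrinks by more than a factor
$O(\sqrt{\log n})$, while the expansion is bounded on average. Their
argument rests on a series representation of stable processes due to
Marcus and Pisier.
\smallskip

We give a short, self-contained proof, with better constants. The map
integrates a function over finitely many sets and divides the results by
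independent uniform random numbers. Its analysis uses Markov's inequality
and two elementary integrals. We also show that the factor
$\sqrt{\log n}$ is optimal for linear maps.
\end{abstract}

\section{Introduction}

This note concerns the extent to which a finite subset of $L_1$ resembles
a subset of Hilbert space. The question is closely tied to the Sparsest
Cut Problem, and it was long conjectured that $n$ points of $L_1$ always
embed into $L_2$ with distortion $O(\sqrt{\log n})$. Lee, Mendel and
Naor~\cite{lmn} proved an averaged form of this conjecture in 2004. The
conjecture itself was settled twenty years later by Chang, Naor and
Ren~\cite{cnr}, using a refinement of the Arora--Rao--Vazirani rounding
technique. The later theorem does not contain the earlier one: the
embedding in~\cite{lmn} is {\em linear}, and the worst-case distortion of
linear embeddings can be as large as $\Omega(\sqrt n)$
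\cite[Section~3]{lmn}.

Throughout, $L_1=L_1(\mu)$ is the real Lebesgue space of an arbitrary
measure, $L_2=L_2[0,1]$, and logarithms are natural.

\subsection{Results and techniques}

\noindent{\bf Euclidean distortion.} We prove the following statement.
It is Theorem~1.1 of~\cite{lmn}, where it appears with $8\log n$ in place
of $4\log n$ and with $10$ in place of $4\sqrt2$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $f_1,\ldots,f_n\in L_1$ be distinct. There is a
bounded linear operator $T:L_1\to L_2$ for which the ratios
$X_{ij}=\|Tf_i-Tf_j\|_2/\|f_i-f_j\|_1$ satisfy
$$
\min_{i<j}X_{ij}\ge\frac{1}{\sqrt{4\log n}}
\qquad\textrm{and}\qquad
\frac{1}{\binom n2}\sum_{i<j}X_{ij}^{1/2}\le 4\sqrt2 .
$$
\end{theorem}

As in~\cite{lmn}, we choose $T$ at random, control the contraction by an
exponential moment and a union bound, and control the expansion in
expectation. The difference lies in the random operator. In~\cite{lmn} it
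comes from the representation of a stable process by an infinite series
of Poisson arrival times, random sample points and Gaussians, which is
quoted from~\cite{mp}. The law of $X_{ij}$ is then found by inverting a
Laplace transform. In finite dimensions the series can be replaced by a
diagonal matrix of square roots of positive $\frac12$-stable variables,
but this standard shortcut still requires the Laplace transform of the
stable law. Our proof uses no stable law and quotes no lemma. We divide
each coordinate by a uniform random number, and obtain the exponential
moment from the derivative of $u\mapsto ue^{-a/u}$.

Division by uniform random numbers is the device behind the priority
sampling of Duffield, Lund and Thorup~\cite{dlt} and the precision
sampling of Andoni, Krauthgamer and Onak~\cite{ako}. Our bound on the
upper tail is essentially the truncation used by Jowhari, Sa\u{g}lam and
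Tardos~\cite[proof of Lemma~3]{jst}. Woodruff and Zhang~\cite{wz} prove
the analogous upper tail bound for exponential divisors, by comparison
with Cauchy variables. They also bound the Euclidean norm from below by
the largest coordinate, but in our setting that argument gives only
$\Omega(1/\log n)$. The ingredient that we have not found in these works
is inequality~\eqref{eq:key} below, which supplies the square root.

\bigskip

\noindent{\bf Optimality.} For linear maps, the order of the contraction
in Theorem~\ref{thm:main} cannot be improved.

\begin{proposition}\label{prop:sharp}
For arbitrarily large $n$ there are distinct $f_1,\ldots,f_n\in L_1$ with
the following property. If $T:L_1\to L_2$ is linear and
$A=\binom n2^{-1}\sum_{i<j}X_{ij}^{1/2}$, then
$\min_{i<j}X_{ij}\le 200A^2/\sqrt{\log n}$.
\end{proposition}

This complement is proved in Section~\ref{section:sharp}, and plays no
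role in the proof of Theorem~\ref{thm:main}.

\section{Euclidean embedding of subsets of $L_1$ by uniform scaling}
\label{section:proof}

Everything follows from two tail bounds for a single vector.

\begin{lemma}\label{lem:tails}
Let $u_1,\ldots,u_m$ be independent and uniformly distributed on $(0,1]$.
Fix $x\in\R^m$ with $\|x\|_1=1$, and set
$X=\left(\sum_k x_k^2/u_k^2\right)^{1/2}$. Then for every $t>0$,
$$
P(X\le 1/t)\le e^{-t^2/2}
\qquad\textrm{and}\qquad
P(X\ge t)\le 2/t .
$$
\end{lemma}

\begin{proof}
For $s\ge0$ we have $\log(1+s)\ge s-s^2/2$, that is,
$e^{-s^2/2}\le(1+s)e^{-s}$. So for $a\ge0$,
\begin{equation}\label{eq:key}
\int_0^1 e^{-a^2/(2u^2)}\,du
\le\int_0^1\left(1+\frac au\right)e^{-a/u}\,du
=\Big[ue^{-a/u}\Big]_{0^+}^1=e^{-a}.
\end{equation}
Taking $a=t^2|x_k|$ and multiplying over $k$ gives
$\E e^{-t^4X^2/2}\le e^{-t^2}$. If $X\le1/t$ then
$e^{-t^4X^2/2}\ge e^{-t^2/2}$, so Markov's inequality yields the first
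bound.

If $X\ge t$ then $\sum_k\min\{1,x_k^2/(tu_k)^2\}\ge1$, since either some
term equals $1$ or the sum equals $X^2/t^2$. Taking expectations,
$$
P(X\ge t)\le\sum_k\int_0^\infty\min\left\{1,\frac{x_k^2}{t^2u^2}\right\}du
=\sum_k\frac{2|x_k|}{t}=\frac2t. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition the measure space into finitely many measurable sets
$A_1,\ldots,A_m$, on each of which none of the functions $f_i-f_j$
changes sign. Take orthonormal $e_1,\ldots,e_m\in L_2$ and
$u_1,\ldots,u_m$ as in Lemma~\ref{lem:tails}, and define
$$
Tf=\sum_{k=1}^m\frac{1}{u_k}\left(\int_{A_k}f\,d\mu\right)e_k .
$$
This operator is linear and bounded. By the choice of the partition,
$\sum_k\big|\int_{A_k}(f_i-f_j)\,d\mu\big|=\|f_i-f_j\|_1$, so
Lemma~\ref{lem:tails} applies to every $X_{ij}$. It gives
$$
P\left(X_{ij}\le\frac1{\sqrt{4\log n}}\right)\le\frac1{n^2}
\qquad\textrm{and}\qquad
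\E X_{ij}^{1/2}=\int_0^\infty P(X_{ij}\ge s^2)\,ds
\le\int_0^\infty\min\left\{1,\frac2{s^2}\right\}ds=2\sqrt2 .
$$
By the union bound, the first assertion of the theorem fails with
probability at most $\binom n2/n^2<\frac12$. By Markov's inequality, the
second fails with probability at most $\frac12$. Hence some choice of
$u_1,\ldots,u_m$ satisfies both.
\end{proof}

The two remarks below recover the extensions mentioned in~\cite{lmn}.

\begin{remark}
For $0<q<1$, Lemma~\ref{lem:tails} gives
$\E X^q\le\int_0^\infty\min\{1,2s^{-1/q}\}\,ds=2^q/(1-q)$. The theorem
therefore holds with the exponent $q$ in place of $1/2$, and with
$2^{q+1}/(1-q)$ in place of $4\sqrt2$.
\end{remark}

\begin{remark}
For $1<p<2$, divide by $u_k^{1/p}$ instead. Let $\|x\|_p=1$ and
$X^2=\sum_kx_k^2u_k^{-2/p}$. Since
$s-\log(1+s)\le\min\{s,s^2\}\le s^{2/p}$, the integral in~\eqref{eq:key}
shows that $\E e^{-\lambda^{2/p}X^2}\le e^{-\lambda}$ for $\lambda>0$.
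Markov's inequality and the same truncation as before now give
$$
P\left(X^2\le\tfrac12\lambda^{1-2/p}\right)\le e^{-\lambda/2}
\qquad\textrm{and}\qquad
P(X\ge t)\le\frac{2}{(2-p)t^p}.
$$
In particular $\E X\le C(p)$. Given distinct $f_1,\ldots,f_n\in L_p$,
approximate them by linear combinations of the indicators of disjoint
sets $A_1,\ldots,A_m$ of finite positive measure. The map
$f\mapsto\big(\mu(A_k)^{1/p-1}\int_{A_k}f\,d\mu\big)_k$ from $L_p$ to
$\ell_p^m$ has norm at most $1$ and is isometric on such combinations. If
the approximation is good enough, it preserves every $\|f_i-f_j\|_p$ up
to a factor $2$. Taking $\lambda=4\log n$ and concluding as above, we
obtain a linear map into $L_2$ with contraction
$O\big((\log n)^{1/p-1/2}\big)$ and mean expansion at most $2C(p)$.
\end{remark}

\section{The factor $\sqrt{\log n}$ is necessary for {\em linear} maps}
\label{section:sharp}

The example is a Hamming cube together with many points on the coordinate
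axes. The extra points force $T$ to be bounded on half of the basis
vectors, and then the classical parallelogram argument produces a short
diagonal.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $d\ge4$ be a power of $2$ and put $M=2^d/(2d)$. In $\ell_1^d$, viewed
as a subspace of $L_1$ with standard basis $b_1,\ldots,b_d$, consider the
set
$$
\{0,1\}^d\ \cup\ \{\pm rb_k:\ 1\le k\le d,\ \ r=d+1,\ldots,d+M\}.
$$
It has $n=2^{d+1}$ points, so $\binom n2\le2\cdot4^d$ and $\log n\le d$.

Fix $y\in\{0,1\}^d$ and $k,r$ as above. Both vectors $\pm rb_k-y$ have
norm at most $2r$. Their difference is $2rb_k$, so one of them has an
image of norm at least $r\|Tb_k\|_2$. Thus one of the two pairs
$\{\pm rb_k,y\}$ has ratio at least $\frac12\|Tb_k\|_2$. Summing over
$y,k,r$,
$$
2^dM\sum_{k=1}^d\left(\tfrac12\|Tb_k\|_2\right)^{1/2}\le2\cdot4^dA,
\qquad\textrm{that is,}\qquad
\frac1d\sum_{k=1}^d\|Tb_k\|_2^{1/2}\le4\sqrt2\,A .
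$$
It follows that $I=\{k:\|Tb_k\|_2\le128A^2\}$ has at least $d/2$
elements. The average of $\|\sum_{k\in I}\pm Tb_k\|_2^2$ over all choices
of signs is $\sum_{k\in I}\|Tb_k\|_2^2$, so some vector
$v=\sum_{k\in I}\pm b_k$ satisfies $\|Tv\|_2\le128A^2\sqrt{|I|}$. This
vector is the difference of two points of $\{0,1\}^d$, and $\|v\|_1=|I|$.
The ratio of that pair is at most
$128A^2/\sqrt{d/2}\le200A^2/\sqrt{\log n}$.
\end{proof}

\end{document}
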